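\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{clai}{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\vep}{\varepsilon}
\newcommand{\norm}[1]{\| #1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\N}{\mathbb N}
\newcommand{\dia}{\mathsf D^\omega}
\newcommand{\neck}{\mathsf N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sep}{sep}

\title[A metric characterization of AMUC renormability]{The existence of an asymptotically midpoint uniformly convex renorming is a metric property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03, 46B20, 46B80, 46B85}
\keywords{asymptotic midpoint uniform convexity, metric characterization, countably branching diamonds, sprawling trees, coarse Lipschitz embeddings}

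\begin{document}
\begin{abstract}
A necklace is a graph built like a countably branching diamond, except that edges may be subdivided before each replacement step. It is proved that a Banach space has no equivalent asymptotically midpoint uniformly convex (AMUC) norm if and only if it contains necklaces of every depth with bounded distortion. A metric inequality on necklaces determines which moduli can be attained by renorming. AMUC renormability is therefore inherited under bi-Lipschitz embeddings. For spaces of nontrivial type, it is also inherited under coarse Lipschitz embeddings. The spaces that contain the countably branching diamonds with bounded distortion are identified as well: they are those with uniformly bounded sprawling trees of every finite height. Finally, a reflexive example shows that the absence of diamonds does not imply the existence of an AMUC renorming.
\end{abstract}
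\maketitle

\textbf{AI Disclosure:} This paper, including its proofs, was produced by an AI system. It has not been refereed.

\section{Introduction}

Let $X$ be a Banach space, always real and infinite-dimensional in what follows. Its modulus of \emph{asymptotic midpoint uniform convexity} is
\[
 \tilde\delta_X(t):=\inf_{x\in S_X}\ \sup_{Y}\ \inf_{y\in S_Y}\bigl(\max\{\norm{x+ty},\norm{x-ty}\}-1\bigr),\qquad t>0,
\]
where $Y$ runs over the closed subspaces of finite codimension. Following Dilworth, Kutzarova, Randrianarivony, Revalski and Zhivkov \cite{Detal}, the norm is called AMUC when this modulus is positive everywhere. It is AMUC \emph{of power type $q$} when $\tilde\delta_X(t)\ge ct^q$ on $(0,1)$ for some $c>0$. Replacing the maximum by $\norm{x+ty}$ gives the older notion of asymptotic uniform convexity (AUC).

Much of the interest in AMUC comes from the search for a metric description of asymptotic convexity. The model is the theory of uniform convexity. By Enflo's theorem \cite{Enflo}, a space has an equivalent uniformly convex norm exactly when it fails the Finite Tree Property. By the theorem of Johnson and Schechtman \cite{JS}, this happens exactly when the binary diamond graphs do not embed into it with bounded distortion. In the asymptotic setting, it was shown in \cite{Baudieretal} that an AMUC norm excludes the countably branching diamonds $\dia_k$. It was also shown there that, for separable reflexive spaces with an unconditional asymptotic structure, the following conditions are equivalent:
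\begin{enumerate}[(A)]
\item $X$ has an equivalent AUC norm;
\item $X$ has an equivalent AMUC norm;
\item the graphs $\dia_k$ do not embed into $X$ with bounded distortion.
\end{enumerate}
Swift \cite{Swift} extended the embeddings to bundle graphs and Perreau \cite{Perreau} extended them to dual spaces, both under unconditionality assumptions.

In general (B) does not imply (A). Baudier \cite{Baudier} proved this with the Kadets--Werner subspace of $L_1$. Reflexive examples followed in \cite{OA1,OA2}, and they answer in the negative Problem~39 of \cite{BL}, which asked whether (C) implies (A) for reflexive spaces. In all these examples the diamonds are excluded by an AMUC norm. They suggest that (B) is the condition for which a metric characterization should be sought, and they leave open whether (C) provides one.

The closest work on (C) in general spaces is due to Basset, Lancien and Proch\'azka \cite{BLP}. They reformulated AMUC in terms of configurations called spiders, and iterated spiders to form sprawling trees. They proved that bounded sprawling trees correspond to \emph{sub-Lipschitz} embeddings of diamonds, for which the lower estimate is required only on certain pairs of vertices. Two further steps would give the equivalence of (B) and (C): a passage from sub-Lipschitz to bi-Lipschitz embeddings, and an analogue of Enflo's theorem for sprawling trees.

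The following sections characterize both (B) and (C) among all Banach spaces. Theorem~\ref{thm:main} characterizes (B) by the distortion of a larger family of graphs, the necklaces. Theorem~\ref{thm:ineq} does the same for a prescribed modulus. In particular it solves the midpoint version of Problem~40 of \cite{BL}; the problem as posed concerns AUC of power type $q$ and is not settled here. Theorem~\ref{thm:stab} gives the stability of (B) under nonlinear embeddings. Theorem~\ref{thm:diamond} carries out the first of the two steps above, and so identifies (C) with a linear condition. Theorem~\ref{thm:example} shows that the second step is impossible: (C) does not imply (B), even for reflexive spaces.

\section{Asymptotic midpoint uniform convexity and necklace graphs}\label{sec:neck}

A renorming has to account for arbitrary convex combinations, and in a graph these correspond to subdivisions of edges. The same correspondence underlies Ostrovskii's metric characterization of the Radon--Nikod\'ym Property \cite{Ostrovskii}.

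A \emph{bead} $\Delta$ of length $|\Delta|$ consists of two \emph{poles} joined by a countably infinite family of \emph{branches}. Each branch is a path made of two edges of length $|\Delta|/2$. Let $G_0$ be a single edge of length $1$, joining a bottom vertex to a top vertex. To obtain $G_j$ from $G_{j-1}$, cut each edge into finitely many pieces and replace each piece by a bead of the same length. The number and the lengths of the pieces may depend on the edge. The new beads, branches and edges are said to be of generation $j$.

The vertex set of $G_k$, with its shortest path metric $d$, is a \emph{necklace of depth $k$}. The inclusions $G_{j-1}\subset G_j$ are isometric, and $\bigcup_jG_j$ is a \emph{necklace of infinite depth}. If every edge is cut into $m$ equal pieces, $G_k$ is denoted by $\neck_{k,m}$. Up to scaling this is an unweighted graph, and $\neck_{k,1}=\dia_k$. As usual, $c_X(G)$ is the infimum of the distortions of the bi-Lipschitz embeddings of $G$ into $X$.

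\begin{theo}\label{thm:main}
For every Banach space $X$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $X$ has an equivalent AMUC norm.
\item $\inf\{c_X(G): G\text{ is a necklace of depth }k\}\to\infty$ as $k\to\infty$.
\end{enumerate}
If $X$ has nontrivial type, they are also equivalent to
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{2}
\item $\sup_kc_X(\neck_{k,4^k})=\infty$.
\end{enumerate}
\end{theo}

The proof uses the spiders of \cite{BLP}, written as follows. A sequence $(u_n)$ is an \emph{$\vep$-spider in $A\subset X$ rooted at $x$} if $x\pm u_n\in A$ for all $n$ and $\norm{u_n-u_m}\ge\vep$ for $n\ne m$. Put $\sigma_X(0):=0$ and
\[
 \sigma_X(\vep):=\inf\{1-\norm x: x\text{ is the root of an $\vep$-spider in }B_X\},\qquad \inf\emptyset:=1.
\]
This function is nondecreasing. By \cite[Proposition~6.16]{BLP}, $X$ is AMUC if and only if $\sigma_X(\vep)>0$ for all $\vep>0$. More precisely,
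\begin{equation}\label{eq:compare}
 \tfrac12\tilde\delta_X(t/2)\le\sigma_X(t)\le\tilde\delta_X(2t),\qquad 0<t<\tfrac12.
\end{equation}
For the left inequality, note that the vectors $w=(u_n-u_m)/2$ obtained from a $t$-spider in $B_X$ satisfy $\norm{x\pm w}\le1$ and $\norm w\ge t/2$, and come arbitrarily close to any given subspace of finite codimension. For the right one, let $\tilde\delta_X(2t)<\delta<1$. For a suitable $x\in S_X$ one can choose unit vectors $y_n$ with $\norm{x\pm2ty_n}\le1+\delta$, each annihilated by norming functionals of the preceding ones. Dividing by $1+\delta$ gives a $t$-spider in $B_X$.

All renormings below come from one observation. Say that a convex function $\Phi$ on $B_X$ \emph{gains $\delta$ on $\vep$-spiders} if
\[
 \sup_n\tfrac12\bigl(\Phi(x+u_n)+\Phi(x-u_n)\bigr)\ge\Phi(x)+\delta
\]
for every $\vep$-spider $(u_n)$ in $B_X$ with root $x$. Adding a convex function to $\Phi$ preserves this property.

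\begin{clai}\label{cl:norm}
Let $\Phi\colon B_X\to[0,1]$ be even and convex. There is a norm with $2\norm\cdot\le|\cdot|\le4\norm\cdot$ such that $\sigma_{|\cdot|}(4\vep)\ge\delta/6$ whenever $\Phi$ gains $\delta\in[0,1]$ on $\vep$-spiders.
\end{clai}

\begin{proof}
Let $\Psi:=\Phi+4\norm\cdot$ and $K:=\{x\in B_X:\Psi(x)\le2\}$. Then $\frac14B_X\subset K\subset\frac12B_X$. Since $\Phi$ is continuous on the open ball, $K$ is the closed unit ball of a norm $|\cdot|$ with the stated bounds. A $4\vep$-spider in $K$ for $|\cdot|$ is an $\vep$-spider for $\norm\cdot$, so its root satisfies $\Psi(x)\le2-\delta$. As $\Psi(2x)\le5$, convexity gives $\Psi((1+\delta/5)x)\le2$. Hence $|x|\le5/(5+\delta)\le1-\delta/6$.
\end{proof}

For $A\subset X$, let $S(A)$ be the set of roots of $1$-spiders in $A$. Put $A_0(R):=RB_X$, and let $A_{j+1}(R)$ be the set of arithmetic means of finite lists of points of $S(A_j(R))$, repetitions being allowed. Define $A_j^r(R)$ in the same way, using only lists of length $r$. These operations preserve inclusions and commute with translations. Therefore both families decrease with $j$, and
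\begin{equation}\label{eq:translate}
 A_j(R)+\eta B_X\subset A_j(R+\eta),\qquad A_j^r(R)+\eta B_X\subset A_j^r(R+\eta).
\end{equation}
The set $A_j(R)$ is symmetric and closed under midpoints. If it is nonempty, it contains $0$ and its closure is convex. The next argument adapts Lancien's use of distances to derived sets \cite{Lancien}.

\begin{clai}\label{cl:derived}
If $X$ has no equivalent AMUC norm, there is $R\ge1$ such that $0\in A_k(R)$ for all $k$.
\end{clai}

\begin{proof}
Suppose there is no such $R$. For each integer $R\ge1$ choose $N=N(R)$ with $A_N(R+1)=\emptyset$. Put $C_j:=A_j(R+j/N)$ for $0\le j\le N$, and
\[
 \Phi_R(x):=\frac1{NR}\sum_{j:\,C_j\ne\emptyset}\dist(Rx,C_j),\qquad x\in B_X.
\]
This function is even and convex, with values in $[0,1]$. Let $(u_n)$ be a $\frac1R$-spider in $B_X$ rooted at $x$. Since $Rx\in C_0$ and $C_N=\emptyset$, there is $j<N$ with $Rx\in C_j\setminus C_{j+1}$. One of the points $R(x\pm u_n)$ is at distance at least $1/N$ from $C_j$. Otherwise they would all lie in $A_j(R+(j+1)/N)$ by \eqref{eq:translate}, and $Rx$ would belong to $C_{j+1}$. Thus $\Phi_R$ gains $1/(2N^2R)$ on $\frac1R$-spiders. Claim~\ref{cl:norm}, applied to $\sum_R2^{-R}\Phi_R$, gives an equivalent AMUC norm.
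\end{proof}

Some notation is needed for the embeddings. Let $G$ be a necklace of depth $k$ in which each edge is cut into pieces of equal length. The \emph{height} $h(p)$ of a vertex is its distance to the bottom. For each $p\in G$ fix edges $e_0(p),\dots,e_k(p)$ such that $e_0(p)$ is the edge of $G_0$, each $e_j(p)$ belongs to a bead $\Delta_j(p)$ placed on $e_{j-1}(p)$, and $p$ is an endpoint of $e_k(p)$. Let $\beta_j(p)$ be the branch containing $e_j(p)$. Let $c_j(p)$ be the distance from $p$ to the nearer pole of $\Delta_j(p)$; it is at most the length $|e_j(p)|$. Call a pair $p,q$ \emph{transverse} if $|h(p)-h(q)|<\frac23d(p,q)$.

Fix $x_0\in S_X$. If $f\colon G\to X$ is $\Lambda$-Lipschitz, then
\begin{equation}\label{eq:tilt}
 F(p):=f(p)+2\Lambda h(p)x_0
\end{equation}
is $3\Lambda$-Lipschitz, and $\norm{F(p)-F(q)}\ge\frac\Lambda3d(p,q)$ for every pair that is not transverse. So only transverse pairs will need attention.

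\begin{clai}\label{cl:transverse}
Let $p,q$ be transverse and $d:=d(p,q)$. There is $i\in\{1,\dots,k\}$ such that $\beta_j(p)=\beta_j(q)$ exactly when $j<i$. There is also $J=J(p)\in\{i,\dots,k\}$ such that
\[
 d/6\le c_i(p)=\dots=c_J(p)\le d,\qquad\text{and}\qquad |e_{J+1}(p)|<c_J(p)\ \text{ if }J<k.
\]
The same holds for $q$, with an index $J(q)$.
\end{clai}

\begin{proof}
The vertices $p,q$ do not lie on a common ascending path. Hence there is a first $i$ with $e_i(p)\ne e_i(q)$, and these two edges lie in different branches of the same bead. Every path from $p$ to $q$ meets a pole of this bead, so $c_i(p)\le d$. Passing through the pole nearer to $p$ gives $d\le2c_i(p)+|h(p)-h(q)|$, so $c_i(p)\ge d/6$.

Let $J$ be maximal with $c_i(p)=\dots=c_J(p)$, and suppose $J<k$. The pieces of $e_J(p)$ have length $2|e_{J+1}(p)|$. If $c_J(p)\le|e_{J+1}(p)|$, then $\Delta_{J+1}(p)$ is the bead on $e_J(p)$ adjacent to the pole of $\Delta_J(p)$, and $c_{J+1}(p)=c_J(p)$. This contradicts maximality.
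\end{proof}

The main step comes next. The difficulty is that convex combinations used inside a branch could cancel the vector that distinguishes this branch from the others. To prevent this, two constructions are run alternately. The convex combination that immediately follows a branching is then known before the vector for that branch is chosen.

\begin{clai}\label{cl:embed}
If $R\ge1$ and $0\in A_k(R)$, there is a necklace $G$ of depth $k$ with $c_X(G)\le10^6R^3$. If $0\in A_k^r(R)$, one can take $G=\neck_{k,Mr}$ for any integer $M\ge10^6R^3$.
\end{clai}

\begin{proof}
Fix an integer $M\ge10^6R^3$. Write $A_j$ for $A_j(R)$, or for $A_j^r(R)$ in the second case. For each $0\le j<k$ and $a\in A_{k-j}$, fix a list $y_1,\dots,y_r$ with mean $a$, and a $1$-spider in $A_{k-j-1}$ rooted at each $y_l$. In the first case $r$ depends on $(j,a)$. The points $y_l$ and the terms of the spiders have norm at most $R$.

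\smallskip\noindent\emph{The graph.}
Each edge $e$ of generation $j$ will carry a pair $(a_e,b_e)\in A_{k-j}\times A_{k-j}$, starting with $(0,0)$ on $G_0$. For $j<k$, the \emph{list of $e$} is the list $y_1,\dots,y_r$ fixed for $(j,a_e)$. Cut $e$ into $Mr$ equal pieces and assign $y_1,\dots,y_r$ cyclically to the resulting beads, from bottom to top. If $\beta$ is a branch of a bead to which $y$ is assigned, choose a term $u_\beta$ of the spider rooted at $y$. The lower and upper edges of $\beta$ receive, respectively, the pairs
\[
 (b_e,\,y+u_\beta)\qquad\text{and}\qquad(b_e,\,y-u_\beta).
\]
The lists of these two edges do not depend on $u_\beta$.

The vectors $u_\beta$ are chosen one at a time. A branch has an address, namely the finite sequence of integers that specifies a bead and a branch in each generation up to its own. Enumerate all possible addresses so that each follows its initial segments, and skip those that turn out not to occur. When $\beta$ is reached, let $Z_\beta$ be the span of $x_0$, of the vectors $u_{\beta'}$ already chosen, and of the lists of the following edges: the edge of $G_0$, the edges of earlier branches, and the two edges of $\beta$. This space is finite-dimensional and the spider is bounded and $1$-separated. So $u_\beta$ can be chosen with
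\begin{equation}\label{eq:far}
 \dist(u_\beta,Z_\beta)\ge\tfrac13.
\end{equation}

\smallskip\noindent\emph{The map.}
Let $f$ vanish at the bottom and have upward increment $|e|(a_e+b_e)$ along each edge $e$ of each generation. This is consistent. Indeed, the increment along any branch of a bead $\Delta$ on $e$ is $|\Delta|(b_e+y)$, and the sum of these vectors over the beads on $e$ is $|e|(a_e+b_e)$. The map $f$ is $2R$-Lipschitz. Define $F$ by \eqref{eq:tilt} with $\Lambda=2R$.

Interpolate $f$ affinely along $e_j(p)$ and along $e_{j-1}(p)$, and evaluate at height $h(p)$. The difference of the two values is $v_j(p)+c_j(p)u_{\beta_j(p)}$, where
\[
 v_j(p):=\int_{h_0}^{h(p)}\bigl(y(\tau)-a_{e_{j-1}(p)}\bigr)\,d\tau .
\]
Here $h_0$ is the height of the lower endpoint of $e_{j-1}(p)$, and $y(\tau)$ is the vector assigned to the piece of this edge at height $\tau$. Consequently
\begin{equation}\label{eq:expand}
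 f(p)=\sum_{j=1}^k\bigl(v_j(p)+c_j(p)u_{\beta_j(p)}\bigr).
\end{equation}
The vector $v_j(p)$ lies in the span of the list of $e_{j-1}(p)$. The integral over a full cycle vanishes, so $\norm{v_j(p)}\le2R|e_{j-1}(p)|/M$. Moreover $c_j(p)\le|e_j(p)|\le|e_{j-1}(p)|/(2M)$.

\smallskip\noindent\emph{The lower estimate.}
Let $p,q$ be transverse, with $d,i,J(p),J(q)$ as in Claim~\ref{cl:transverse}. Expand $F(p)-F(q)$ using \eqref{eq:expand}. First discard the terms of $f(p)$ with $j\ge J(p)+2$. If there are any, their norms add up to at most
\[
 \frac{5R}{2M}\sum_{j\ge J(p)+1}|e_j(p)|\le\frac{5R}M|e_{J(p)+1}(p)|\le\frac{5Rd}M.
\]
Do the same for $q$.

Put $\theta:=1/(24R)$. For one of the three numbers $t=\theta^ld/6$, $l=0,1,2$, the interval $[\theta t,t)$ contains neither $c_{J(p)+1}(p)$ nor $c_{J(q)+1}(q)$, where $c_{k+1}:=0$. Fix this $t$. Discard the term $c_{J(p)+1}(p)u_{\beta_{J(p)+1}(p)}$ if its coefficient is less than $\theta t$, and likewise for $q$. The total norm of everything discarded is at most
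\[
 \frac{10Rd}M+2R\theta t\le\frac t{12}+\frac t{12}=\frac t6 .
\]

Consider the branches of generation at least $i$ whose vectors remain in the expansion. Each occurs once, with a coefficient of absolute value at least $t$. Let $\beta$ be the last of them in the enumeration. The branches $\beta_j(p)$ with $j\le J(p)$ either precede $\beta$ or equal it. Hence $v_j(p)\in Z_\beta$ for $j\le J(p)+1$, and likewise for $q$. The other remaining vectors $u_{\beta'}$ and the vector $x_0$ also belong to $Z_\beta$. By \eqref{eq:far},
\[
 \norm{F(p)-F(q)}\ge\frac t3-\frac t6\ge\frac{\theta^2}{36}\,d .
\]
The distortion of $F$ is therefore at most $216R/\theta^2\le10^6R^3$.
\end{proof}

The last ingredient is Maurey's lemma \cite{PisierMaurey}. Suppose a space has type $p>1$ with constant $T$, and let $A$ be a subset of its ball of radius $R$. Then every point of the convex hull of $A$ is within $2TRr^{1/p-1}$ of the mean of some list of $r$ points of $A$.

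\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (i)$\Rightarrow$(ii) follows from the self-improvement argument of \cite{JS,Baudieretal}. Assume that $X$ is AMUC and that $f\colon G_k\to X$ satisfies $d(p,q)\le\norm{f(p)-f(q)}\le Dd(p,q)$. The \emph{slope} of an edge or a bead is the upward increment of $f$ divided by the length. Let $L_j\in[1,D]$ be the supremum of the norms of the slopes of the edges of generation $j$. The slope of a bead of generation $j$ is the root of a $1$-spider in $L_jB_X$. The slope of an edge of generation $j-1$ is a convex combination of such roots. Hence $L_{j-1}\le(1-\sigma_X(1/D))L_j$, and $1\le D(1-\sigma_X(1/D))^k$. This bounds $k$ in terms of $D$, which proves (ii).

Claims~\ref{cl:derived} and~\ref{cl:embed} give (ii)$\Rightarrow$(i), and (ii)$\Rightarrow$(iii) is clear.

Finally, suppose that $X$ has type $p>1$ and that (i) fails. Take $R$ from Claim~\ref{cl:derived}, and put $r:=2^k$ and $\eta:=2TRr^{1/p-1}$. By Maurey's lemma, \eqref{eq:translate} and induction on $j$, we have $A_j(R)\subset A_j^r(R+j\eta)$. For large $k$ we have $k\eta\le1$, and so $0\in A_k^r(R+1)$. Claim~\ref{cl:embed} with $M=2^k$ then gives $c_X(\neck_{k,4^k})\le10^6(R+1)^3$ for all large $k$. Each of the finitely many other graphs is countable, bounded and uniformly discrete, so it embeds onto a bounded separated sequence in $X$. Thus (iii) fails.
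\end{proof}

\section{Asymptotic midpoint moduli and nonlinear embeddings}

Necklaces also record the modulus. A \emph{route} $\gamma$ in a necklace is a choice of one branch in each bead of generation $1$, then of one branch in each bead placed on an edge of a chosen branch, and so on. Write $\Delta\in\gamma$ if a choice is made in $\Delta$. In each generation these beads are finite in number and have total length $1$. For a map $f$ into $X$ and a bead with middle vertices $z_n$, put
\[
 \sep_f(\Delta):=\inf_{n\ne m}\frac{\norm{f(z_n)-f(z_m)}}{|\Delta|}.
\]
Let $\psi\colon[0,\infty)\to[0,1]$ be nondecreasing. Say that $X$ satisfies the \emph{necklace inequality for $\psi$} if
\[
 W_\psi(f):=\inf_\gamma\sum_{\Delta\in\gamma}|\Delta|\,\psi(\sep_f(\Delta))\le1
\]
for every $1$-Lipschitz map $f$ from a necklace of finite or infinite depth into $X$. This condition involves only distances.

\begin{theo}\label{thm:ineq}
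Every Banach space $X$ satisfies the necklace inequality for $\sigma_X$. Conversely, if $X$ satisfies the necklace inequality for $\psi$, there is a norm with $2\norm\cdot\le|\cdot|\le4\norm\cdot$ and $\sigma_{|\cdot|}(t)\ge\frac16\psi(t/8)$ for all $t>0$.
\end{theo}

\begin{coro}\label{cor:power}
Let $1\le q<\infty$. A Banach space $X$ has an equivalent AMUC norm of power type $q$ if and only if there is $C<\infty$ such that every $1$-Lipschitz map $f$ from a necklace into $X$ satisfies
\[
 \inf_\gamma\sum_{\Delta\in\gamma}|\Delta|\,\sep_f(\Delta)^q\le C.
\]
\end{coro}

Recall that $g\colon X\to Y$ is a \emph{coarse Lipschitz embedding} if, after multiplying $g$ by a positive constant, there are $D\ge1$ and $b\ge0$ with
\begin{equation}\label{eq:coarse}
 D^{-1}\norm{x-x'}-b\le\norm{g(x)-g(x')}\le\norm{x-x'}+b,\qquad x,x'\in X.
\end{equation}
Bi-Lipschitz embeddings are the case $b=0$. Uniform homeomorphisms are also coarse Lipschitz embeddings.

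\begin{theo}\label{thm:stab}
Let $Y$ be an AMUC Banach space.
\begin{enumerate}[\rm(a)]
\item If $X$ bi-Lipschitz embeds into $Y$, then $X$ has an equivalent norm with $\sigma_{|\cdot|}(t)\ge c\,\sigma_Y(ct)$ for some $c>0$ and all $t>0$.
\item If $X$ has nontrivial type and coarse Lipschitz embeds into $Y$, then $X$ has an equivalent norm with $\sigma_{|\cdot|}(t)\ge c\,\sigma_Y(ct)/\log^2(2/t)$ for some $c>0$ and all $t\in(0,1]$.
\end{enumerate}
\end{theo}

Summing convexity gains over the generations of a diamond goes back to Lee and Naor \cite{LN}, and the converse in Theorem~\ref{thm:ineq} is modeled on Pisier's martingale renorming \cite{Pisier}. A metric invariant for countably branching diamonds, Baudier's bicone convexity, is cited as work in preparation in \cite{Malthaner}; no comparison with it is attempted here. The averaging over scales in Theorem~\ref{thm:stab}(b) follows an idea of Godefroy, Kalton and Lancien \cite{GKL}. Both proofs use an averaged form of the modulus.

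\begin{clai}\label{cl:average}
If $(u_n)$ is an $\vep$-spider in $B_X$ rooted at $x$, then
\[
 \liminf_n\tfrac12\bigl(\norm{x+u_n}+\norm{x-u_n}\bigr)\ge\norm x+\sigma_X(\vep/2).
\]
\end{clai}

\begin{proof}
Let $a$ be the lower limit and let $\eta>0$. Pass to a subsequence along which $a$ is attained, both norms converge, and both stay within $\eta$ of their limits. The vectors $(u_n-u_1)/2$ form an $\frac\vep2$-spider rooted at $x$ in $\rho B_X$, where $\rho:=\min\{1,a+\eta\}$. Move the root radially outwards by $1-\rho$, in any direction if $x=0$. The result is an $\frac\vep2$-spider in $B_X$ whose root has norm $\norm x+1-\rho$. Hence $\sigma_X(\vep/2)\le\rho-\norm x$, and it remains to let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Let $f$ be $1$-Lipschitz and let $\eta>0$. Consider a bead $\Delta$ of generation $j$, with poles $p,q$ and middle vertices $z_n$. The vectors $(2f(z_n)-f(p)-f(q))/|\Delta|$ form a $2\sep_f(\Delta)$-spider in $B_X$ rooted at $(f(q)-f(p))/|\Delta|$. By Claim~\ref{cl:average}, or by the triangle inequality if $\sep_f(\Delta)=0$, some $n$ satisfies
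\[
 \norm{f(z_n)-f(p)}+\norm{f(q)-f(z_n)}\ge\norm{f(q)-f(p)}+|\Delta|\bigl(\sigma_X(\sep_f(\Delta))-2^{-j}\eta\bigr).
\]
These choices define a route $\gamma$, which gives a path from bottom to top in each $G_j$. Let $\ell_j\in[0,1]$ be the sum of the norms of the increments of $f$ along this path. Then $\ell_j-\ell_{j-1}+2^{-j}\eta$ is at least the sum of $|\Delta|\sigma_X(\sep_f(\Delta))$ over the beads $\Delta\in\gamma$ of generation $j$. Summing over $j$ and letting $\eta\to0$ proves the inequality.

For the converse, let $x\in B_X$. Define $V(x)$ as the supremum of $W_\psi(f)$ over all $1$-Lipschitz maps $f$ on necklaces of infinite depth whose increment from bottom to top is $x$. One such map is $p\mapsto h(p)x$. The function $V$ is even and takes values in $[0,1]$.

Two such necklaces, with their maps, can be scaled by $\lambda$ and $1-\lambda$ and joined end to end. After translating the second map, this gives a $1$-Lipschitz map on a necklace. Both the total increment and $W_\psi$ combine with weights $\lambda$ and $1-\lambda$. Hence $V$ is concave.

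Now let $(u_n)$ be an $\vep$-spider in $B_X$ rooted at $x$. Take a single bead of length $1$, and send its poles to $0$ and $x$ and its middle vertices to $(x+u_n)/2$. On the lower and upper edges of the $n$th branch, place half-size copies of almost optimal necklaces and maps for $x+u_n$ and $x-u_n$. This shows that
\[
 V(x)\ge\psi(\vep/2)+\inf_n\tfrac12\bigl(V(x+u_n)+V(x-u_n)\bigr).
\]
So $1-V$ gains $\psi(\vep/2)$ on $\vep$-spiders, and Claim~\ref{cl:norm} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power} and Theorem \ref{thm:stab}]
Suppose $g$ satisfies \eqref{eq:coarse} with $b=0$. If $f$ is a $1$-Lipschitz map into $X$, then $g\circ f$ is $1$-Lipschitz and $\sep_{g\circ f}\ge\sep_f/D$. Hence $X$ satisfies the necklace inequality for $t\mapsto\sigma_Y(t/D)$, and Theorem~\ref{thm:ineq} gives (a). Taking for $Y$ a renorming of $X$ and using \eqref{eq:compare} gives the necessity in Corollary~\ref{cor:power}. For the sufficiency, apply Theorem~\ref{thm:ineq} to $\psi(t)=\min\{1,t^q/C\}$ and use \eqref{eq:compare} again.

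For (b), let $g$ satisfy \eqref{eq:coarse}. For $t>b$ and $v\in B_X$ put
\[
 F_t(v):=\sup_{z\in X}\frac{\norm{g(z+tv)-g(z)}}t\in[0,2].
\]
These functions are even and satisfy
\[
 |F_t(v)-F_t(w)|\le\norm{v-w}+\frac bt,\qquad F_{rt}\Bigl(\frac1r\sum_{l=1}^rv_l\Bigr)\le\frac1r\sum_{l=1}^rF_t(v_l).
\]
Let $\widehat F_t$ be the largest convex minorant of $F_t$ on $B_X$. Fix $\vep>0$ and put $\delta:=\sigma_Y(\vep/(8D))>0$. Apply Maurey's lemma to the graph of $F_t$ in $X\oplus_1\mathbb R$. With the two inequalities above, it gives an integer $r$, independent of $t$, such that
\begin{equation}\label{eq:envelope}
 F_{rt}\le\widehat F_t+\delta\qquad\text{for all large }t.
\end{equation}

Let $(u_n)$ be an $\vep$-spider in $B_X$ rooted at $x$. Let $z\in X$ and $t>\max\{b,2Db/\vep\}$. The vectors
\[
 \frac{g(z+tu_n)-g(z-tx)}{2t}\qquad\text{and}\qquad\frac{g(z+tx)-g(z+tu_n)}{2t}
\]
have norms at most $\frac12F_t(x+u_n)$ and $\frac12F_t(x-u_n)$. They are the endpoints of an $\frac\vep{4D}$-spider in $B_Y$ rooted at $(g(z+tx)-g(z-tx))/(4t)$. Applying Claim~\ref{cl:average} and taking the supremum over $z$ gives
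\[
 \liminf_n\tfrac12\bigl(F_t(x+u_n)+F_t(x-u_n)\bigr)\ge F_{2t}(x)+2\delta.
\]
Use this with $rt$ in place of $t$. By \eqref{eq:envelope}, for all $t$ beyond a threshold independent of the spider,
\[
 \liminf_n\tfrac12\bigl(\widehat F_t(x+u_n)+\widehat F_t(x-u_n)\bigr)\ge\widehat F_{2rt}(x)+\delta.
\]
Fix such a $t$ and an integer $N\ge4/\delta$. The function $\Phi_\vep:=\frac1{2N}\sum_{j=0}^{N-1}\widehat F_{(2r)^jt}$ is even and convex, takes values in $[0,1]$, and gains $\frac\delta2-\frac1N\ge\frac\delta4$ on $\vep$-spiders. Claim~\ref{cl:norm}, applied to $\sum_{l\ge1}\Phi_{2^{-l}}/(l(l+1))$, gives the required norm.
\end{proof}

The type assumption enters only through Maurey's lemma. Whether it can be removed from Theorem~\ref{thm:stab}(b) is not decided here.

\section{Countably branching diamonds and sprawling trees}

Without subdivisions, the linear counterpart of a necklace is a sprawling tree in the sense of \cite{BLP}. A \emph{$1$-sprawling tree of height $k$} is a family $(x_s)$, indexed by $s\in(\{\pm1\}\times\N)^{\le k}$, such that
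\[
 x_{s^\frown(\zeta,n)}=x_s+\zeta u_{s,n}\qquad\text{and}\qquad\norm{u_{s,n}-u_{s,m}}\ge1\quad(n\ne m)
\]
whenever $s$ has length less than $k$. The roots $x_\emptyset$ of the trees of this kind contained in $RB_X$ form the set $A_k^1(R)$.

\begin{theo}\label{thm:diamond}
Let $X$ be a Banach space, $k\ge1$ and $R\ge1$. If $c_X(\dia_k)<R$, then $RB_X$ contains a $1$-sprawling tree of height $k$. Conversely, if $RB_X$ contains such a tree, then
\[
 c_X(\dia_k)\le72R\lceil\log_2(16R)\rceil.
\]
\end{theo}

\begin{coro}
The countably branching diamonds embed into a Banach space with bounded distortion if and only if some ball of the space contains $1$-sprawling trees of every finite height.
\end{coro}

The first assertion of the theorem is essentially contained in \cite{BLP}. The new point is a lower estimate for all pairs of vertices. It uses the free set theorem of H.~Friedman (see \cite{CGHJ}), whose short proof is recalled.

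\begin{clai}\label{cl:free}
Let $\mathcal F$ be a finite family of functions $\N^r\to\N$. There is an infinite $I\subset\N$ such that $\varphi(a_1,\dots,a_r)\notin I\setminus\{a_1,\dots,a_r\}$ for all $\varphi\in\mathcal F$ and $a_1,\dots,a_r\in I$.
\end{clai}

\begin{proof}
Call a set of $r+1$ integers bad if one of its elements is the value of some $\varphi\in\mathcal F$ at a tuple formed from the others. A set of size $N$ has at most $|\mathcal F|r^r\binom Nr$ bad subsets, which is less than $\binom N{r+1}$ for large $N$. By Ramsey's theorem, some infinite set $I$ therefore has no bad subset. This set has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diamond}]
Suppose $d(p,q)\le\norm{f(p)-f(q)}\le Rd(p,q)$ on $\dia_k$. Then the slopes of $f$ on the edges of generations $0,\dots,k$ form a $1$-sprawling tree in $RB_X$.

Conversely, let $(x_s)$ be such a tree and put $L:=\lceil\log_2(16R)\rceil$. The embedding uses $L$ copies of the tree in rotation. Label the branches of all generations by distinct integers from an infinite set $I$, to be chosen later. In the notation of Section~\ref{sec:neck}, let $n_j$ be the label of $\beta_j(p)$. Let $\zeta_j=1$ if $e_j(p)$ is the lower edge of this branch, and $\zeta_j=-1$ otherwise. Let $s_j$ be the sequence of the pairs $(\zeta_l,n_l)$ with $l<j$ and $l\equiv j\pmod L$, in increasing order of $l$. Give $e_j(p)$ the slope
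\[
 Lx_\emptyset+\sum_{l=1}^j\zeta_lu_{s_l,n_l}.
\]
This depends only on the edge. The slopes of the two edges of a branch average to the slope of the edge that the bead replaces. So the slopes define a map $f$ vanishing at the bottom, and as in \eqref{eq:expand},
\begin{equation}\label{eq:diamond}
 f(p)=Lh(p)x_\emptyset+\sum_{j=1}^kc_j(p)u_{s_j,n_j}.
\end{equation}
Grouping the indices by their residue modulo $L$ shows that each slope is a sum of $L$ nodes of the tree. Hence $f$ is $LR$-Lipschitz. Define $F$ by \eqref{eq:tilt} with $\Lambda=LR$.

By \eqref{eq:diamond}, $F(p)=P_p(n_1,\dots,n_k)$, where the function $P_p\colon\N^k\to X$ depends only on $h(p)$ and $\zeta_1,\dots,\zeta_k$. Only finitely many such functions occur, and they do not depend on the labelling.

Let $p,q$ be transverse, $d:=d(p,q)$ and $J:=J(p)$. Change the variable $n_J$ in $P_p$, keeping the others fixed. The $J$th term of \eqref{eq:diamond} changes by at least $c_J(p)$. The only other terms affected are those with $j=J+L,J+2L,\dots$. If there are any, then $2^{-J-1}=|e_{J+1}(p)|<c_J(p)$ by Claim~\ref{cl:transverse}. Since $c_j(p)\le2^{-j}$, their total change is at most
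\[
 2R\sum_{l\ge1}2^{-J-lL}\le4R\,2^{-J-L}\le\tfrac12c_J(p).
\]
Thus distinct values of $n_J$ give values of $P_p$ at distance at least $c_J(p)/2\ge d/12$. Consequently, once the other $2k-1$ variables are fixed, at most one value of $n_J$ satisfies
\[
 \norm{P_p(n_1,\dots,n_k)-P_q(n_1',\dots,n_k')}<d/24.
\]
Let $\varphi\colon\N^{2k-1}\to\N$ return this value when it exists, and $1$ otherwise. The function $\varphi$ is determined by $(P_p,P_q,J,d)$. So only finitely many such functions arise as $p,q$ vary. Choose $I$ for this family by Claim~\ref{cl:free}.

By Claim~\ref{cl:transverse}, the branch $\beta_J(p)$ differs from all the $\beta_j(q)$ and from the other $\beta_j(p)$. Its label therefore differs from the other $2k-1$ labels, and so it is not the value of $\varphi$ at those labels. It follows that $\norm{F(p)-F(q)}\ge d/24$. The same bound holds for pairs that are not transverse, and $F$ is $3LR$-Lipschitz. Its distortion is at most $72LR$.
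\end{proof}

\section{A reflexive space without diamonds or an AMUC renorming}

The subdivisions in Theorem~\ref{thm:main} cannot be omitted. The key to the example is to separate consecutive spiders by weakly null increments. An equivalent norm cannot ignore these links, because it is weakly lower semicontinuous, but a sprawling tree cannot make use of them.

\begin{theo}\label{thm:example}
There is a separable reflexive Banach space $X$ with no equivalent AMUC norm such that no ball of $X$ contains $1$-sprawling trees of every finite height. In particular, $c_X(\dia_k)\to\infty$.
\end{theo}

The norm is a variant of the path norms of \cite{OA2}, which extend the renorming of $\ell_2$ in \cite{Detal}. The inward perturbation of a norming functional in Claim~\ref{cl:lens} also comes from \cite{Detal,OA2}, and a correction term that cancels in the average is used in \cite{OA1}. Those spaces are AMUC. Here a spider is inserted at every node, and the correction is built from a running maximum so as to respect these spiders.

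For $k\ge1$, let $T_k$ be the tree of sequences of length at most $k$ with entries in $\N\times\{\pm1\}\times\N$. Write $s\preceq t$ if $s$ is an initial segment of $t$, and $t^-$ for the predecessor of $t\ne\emptyset$. Let $(\mathcal H_k,\norm\cdot_2)$ be a Hilbert space with orthonormal basis $\{e_t,w_{t,n}:t\in T_k,\ n\in\N\}$. Define
\[
 p_\emptyset:=e_\emptyset,\qquad p_{t^\frown(n,\zeta,i)}:=p_t+\zeta w_{t,n}+e_{t^\frown(n,\zeta,i)},\qquad \mathcal P_k:=\{p_t\pm w_{t,n}:t\in T_k,\ n\in\N\}.
\]
Let $X_k$ be $\mathcal H_k$ with the norm whose unit ball is the closed convex hull of $B_{\mathcal H_k}\cup\mathcal P_k\cup(-\mathcal P_k)$. Then $\norm\cdot\le\norm\cdot_2\le\sqrt{2k+2}\,\norm\cdot$, and the dual norm is
\[
 \norm f_*=\max\Bigl\{\norm f_2,\ \sup_{p\in\mathcal P_k}|\ip fp|\Bigr\}.
\]
In particular, the basis vectors have dual norm $1$. The space $X:=(\sum_kX_k)_{\ell_2}$ is separable and reflexive.

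A \emph{head} is a finite subset $H$ of the disjoint union of the trees $T_k$ that is closed under initial segments. Let $E_H$ be the closed span of $\{e_t,w_{t,n}:t\in H,\ n\in\N\}$. The union of the spaces $E_H$ is dense in $X$.

\begin{clai}\label{cl:lens}
If $H$ is a head, $x\in E_H$ and $y\in X$, then
\[
 \tfrac12\bigl(\norm{x+y}^2+\norm{x-y}^2\bigr)\ge\norm x^2+\tfrac16\dist(y,E_H)^2.
\]
\end{clai}

\begin{proof}
Every term is a sum over the components, so it suffices to work in one $X_k$, with $H\subset T_k$. The case $H=\emptyset$ is trivial. Otherwise, the orthogonal projection onto $E_H$ maps $\mathcal P_k$ into itself, and so it does not increase $\norm\cdot_*$. Put $\rho:=\dist(y,E_H)$. By the Hahn--Banach theorem, there are $f\in E_H$ and $g\in E_H^\perp$, both of dual norm at most $1$, with $\ip fx=\norm x$ and $\ip gy=\rho$. Define
\[
 \mu(t):=\sup\{|\ip g{p_s\pm w_{s,n}}|:s\preceq t,\ n\in\N\}\in[0,1].
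\]
Then $\mu=0$ on $H$. For $t\notin H$,
\[
 0\le\mu(t)-\mu(t^-)\le|\ip g{e_t}|+\sup_n|\ip g{w_{t,n}}|.
\]
For $t\notin H$, let $\kappa(t)\in\{\pm1\}$ be the sign of $\ip f{p_t}$, with the sign of $0$ taken to be $1$. Since $f\in E_H$, we have $\ip f{p_t\pm w_{t,n}}=\ip f{p_s}$, and hence $\kappa(t)=\kappa(s)$, whenever $s\preceq t$ and $s\notin H$. The vector
\[
 m:=\sum_{t\notin H}\kappa(t)\bigl(\mu(t)-\mu(t^-)\bigr)e_t\in E_H^\perp
\]
therefore satisfies $\norm m_2\le\sqrt2$ and $\ip m{p_t\pm w_{t,n}}=\kappa(t)\mu(t)$ for $t\notin H$.

For $0\le\theta\le\frac12$ put $f_\pm:=f+\theta(\pm g-m)$. Let $p=p_t+\zeta w_{t,n}\in\mathcal P_k$. If $t\in H$, then $\ip{f_\pm}p=\ip fp$. If $t\notin H$, then $|\ip gp|\le\mu(t)$, and so
\[
 |\ip fp|-2\theta\le\kappa(t)\ip{f_\pm}p\le|\ip fp|.
\]
In both cases $|\ip{f_\pm}p|\le1$. Also $\norm{f_\pm}_2^2\le1+(1+\sqrt2)^2\theta^2$. Hence $\norm{f_\pm}_*\le\sqrt{1+6\theta^2}$. Testing $x+y$ against $f_+$ and $x-y$ against $f_-$ gives
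\[
 \tfrac12\bigl(\norm{x+y}+\norm{x-y}\bigr)\ge\frac{\norm x+\theta\rho}{\sqrt{1+6\theta^2}}.
\]
If $\rho<3\norm x$, take $\theta=\rho/(6\norm x)$; the right side becomes $(\norm x^2+\rho^2/6)^{1/2}$. If $\rho\ge3\norm x$, the left side is at least $\norm y\ge\rho\ge(\norm x^2+\rho^2/6)^{1/2}$. The claim follows by convexity of the square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $|\cdot|$ be a norm with $\norm\cdot\le|\cdot|\le C\norm\cdot$. Fix $k$, and let $L_j\in[1,C]$ be the supremum of $|p_t|$ over the $t\in T_k$ of length $j$. If $t$ has length $j<k$, then $p_t+\zeta w_{t,n}$ is the weak limit of $p_{t^\frown(n,\zeta,i)}$ as $i\to\infty$. Hence $|p_t\pm w_{t,n}|\le L_{j+1}$. The sequence $(w_{t,n})_n$ is $1$-separated, so $L_j\le(1-\sigma_{|\cdot|}(1/C))L_{j+1}$. Thus $1\le C(1-\sigma_{|\cdot|}(1/C))^k$ for every $k$. It follows that $\sigma_{|\cdot|}(1/C)=0$, and $|\cdot|$ is not AMUC.

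\smallskip\noindent
Suppose now that for some $R$ all the sets $A_j^1(R)$ are nonempty. Fix an integer $N>16(R+1)^2$. The first step is to find a sprawling tree of height $N$ close to some $E_H$.

The numbers $r_j:=\sup\{\norm x:x\in A_j^1(R)\}$ decrease to a limit $r$. Given $\eta\in(0,1)$, choose $j$ with $r_j\le r+\eta$, and a point of $A_{j+N}^1(R)$ of norm at least $r-\eta$. This point is the root of a $1$-sprawling tree of height $N$ contained in $A_j^1(R)$. Translate the tree by a vector of norm at most $\eta$, so that its root $x$ lies in $E_H$ for some head $H$. Every node $z$ of the translated tree satisfies
\[
 \norm z\le\min\{R+1,\ \norm x+4\eta\}.
\]
If $z$ is at level $l$, then $x=2^{-l}z+(1-2^{-l})z'$ with $z'$ in the convex hull of the nodes. Hence both points $x\pm2^{-N}(z-x)$ lie in that convex hull. Claim~\ref{cl:lens} gives
\[
 \dist(z,E_H)^2\le6\cdot4^N\bigl(8\eta(R+1)+16\eta^2\bigr).
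\]
Choosing $\eta$ small at the outset, we may assume that $\dist(z,E_H)<\frac1{10}$ for every node $z$.

\smallskip\noindent
The second step uses a Hilbert subspace of finite codimension in $E_H$. Choose $n_0$ larger than every integer occurring in an element of $H$. Let $Z$ be the closed span of $\{w_{t,n}:t\in H,\ n\ge n_0\}$, and let $Q$ be the coordinate projection onto $Z$. A vector in $\mathcal P_k$ involves at most one of these basis vectors, because $t^\frown(n,\zeta,i)\notin H$ when $n\ge n_0$. Therefore $\norm{Qy}_2\le\norm y$ on each $X_k$, and hence on $X$. In particular $\norm\cdot=\norm\cdot_2$ on $Z$ and $\norm Q\le1$. Moreover $(\mathrm{Id}-Q)E_H$ is finite-dimensional.

Let $z$ be a nonterminal node, with successors $z\pm u_n$. Since $u_n$ is half the difference of two nodes, there is $u_n'\in E_H$ with $\norm{u_n-u_n'}<\frac1{10}$. By compactness, there are $n\ne m$ with $\norm{(\mathrm{Id}-Q)(u_n'-u_m')}<\frac1{10}$. Then $\norm{Q(u_n'-u_m')}\ge\frac7{10}$, and so $\norm{Q(u_n-u_m)}\ge\frac12$. Thus $\norm{Qu_l}\ge\frac14$ for some $l$. By the parallelogram identity in $Z$, one of the two successors $z\pm u_l$ satisfies
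\[
 \norm{Q(z\pm u_l)}^2\ge\norm{Qz}^2+\tfrac1{16}.
\]
Starting from the root and repeating this $N$ times gives $N/16\le(R+1)^2$, a contradiction.

Hence, for each $R$, the ball $RB_X$ contains no $1$-sprawling tree of height $k$ once $k$ is large. By the first assertion of Theorem~\ref{thm:diamond}, $c_X(\dia_k)\to\infty$.
\end{proof}

Together with \cite{OA1}, Theorem~\ref{thm:example} shows that neither of the implications (A)$\Rightarrow$(B)$\Rightarrow$(C) can be reversed among separable reflexive spaces.

\end{document}
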